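\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Generalized MSTD Sets from Four Intervals]{Generalized More Sums Than Differences Sets from Four Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite set $A\subset\mathbb{Z}$ has More Sums Than Differences (MSTD) if $|A+A|>|A-A|$. Iyer, Lazarev, Miller and Zhang proved that whenever $s_1+d_1=s_2+d_2$ and $\{s_1,d_1\}\neq\{s_2,d_2\}$, a positive percentage of sets satisfy $|s_1A-d_1A|>|s_2A-d_2A|$. We give a short, self-contained proof with one construction and no case analysis. An explicit union of four intervals satisfies
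\[
|s_1A-d_1A|-|s_2A-d_2A|\ =\ 2(s_1d_1-s_2d_2)^2,
\]
and a union bound extends this identity to a positive percentage of sets.

As a supplement, we use a numerical semigroup to prescribe the sizes of all the sets $sA-dA$ with $s+d=k$ at once. The known theorems on arbitrary differences and simultaneous comparisons with $k$ summands are special cases.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The sumset and the difference set of a finite set $A$ of integers are
\begin{equation}
A+A\ =\ \{x+y: x,y\in A\},\qquad A-A\ =\ \{x-y: x,y\in A\}.
\end{equation}
One calls $A$ a More Sums Than Differences (MSTD) set, or sum-dominant, when the first is the larger. Two distinct elements have one sum but two differences, so such sets might be expected to have density zero. Martin and O'Bryant \cite{MO} showed that they do not. For a random subset of $\{0,\dots,n\}$, the sums and differences far from the extremes are very likely all present, so the comparison is decided by the two ends, or \emph{fringes}, of the set. Hegarty \cite{He} and Zhao \cite{Zh} developed this method, and Iyer, Lazarev, Miller and Zhang \cite{ILMZ} extended the result to any number of summands.\\

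\emph{Our notation is as follows.}
\begin{itemize}
\item $[u,v]$ is the set of integers $x$ with $u\le x\le v$.
\item $A\pm B=\{x\pm y:x\in A,\ y\in B\}$, and $n-A=\{n-x:x\in A\}$.
\item $sA$ is the sum of $s$ copies of $A$, with $0A=\{0\}$.
\item $A^*=n-A$ is the reflection of a set $A\subseteq[0,n]$.
\item A \emph{positive percentage} of sets have a property if there is a $c>0$ such that, for all large $n$, at least $c2^{n+1}$ subsets of $[0,n]$ have it.
\end{itemize}
\medskip

Our aim is a simpler proof of the main theorem of \cite{ILMZ}.

\begin{thm}[Iyer, Lazarev, Miller and Zhang]\label{thm:main}
Suppose the non-negative integers $s_1,d_1,s_2,d_2$ satisfy $s_1+d_1=s_2+d_2$ and $\{s_1,d_1\}\neq\{s_2,d_2\}$. Then the inequality $|s_1A-d_1A|>|s_2A-d_2A|$ holds
\begin{enumerate}
\item for some finite, non-empty set $A$ of non-negative integers, and
\item for a positive percentage of sets $A$.
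\end{enumerate}
\end{thm}

The condition $s_1+d_1=s_2+d_2$ is not printed in \cite[Theorem 1.1]{ILMZ}, but it is assumed in the proof there, and it cannot simply be dropped, as $|A|>|A+A|$ never holds. Remark \ref{rek:unequal} deals with unequal numbers of summands.

\begin{rek}\emph{Sketch of the proof:}
We take the left fringe of $A$ to be $L=[0,a]$, and the right fringe, read from the right, to be $R=[0,b]+\{0,q\}$ with $q$ large. Written in base $q$, each fringe of $sA-dA$ is then a rectangle. For fixed $s+d$, the two rectangles together contain $2(a-b)sd$ points plus a constant. Once the middle is full, it follows that
\[
|s_1A-d_1A|-|s_2A-d_2A|\ =\ 2(a-b)(s_1d_1-s_2d_2).
\]
The choice $a=s_1d_1$, $b=s_2d_2$ makes this twice a non-zero square.
\end{rek}

We know of three earlier approaches. The proof in \cite{ILMZ} determines the sums of two specially designed fringes by a double induction. It then follows a moving gap through eight fringe computations in two cases, and uses a second construction to reach a positive percentage. Kravitz \cite{Kr}, extending a construction of Ruzsa, proved a far more general form of part (1) by an induction in products of cyclic groups; see also Pebody \cite{Pe}.

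The simplest earlier proof that we know, and the closest to ours, is that of Asada, Manski, Miller and Suh \cite[\S4]{AMMS}. They treat the two directions of the inequality separately, with $R=[0,r]\cup\{q\}$ and with $L=\{0\}$ for one direction and $L=[0,r]$ for the other. In each case the sums of the fringes are unions of intervals of decreasing lengths, and summing these lengths gives a discrepancy of $\pm r(s_1d_1-s_2d_2)$. Thus the use of a second scale $q$, and the role of the product $sd$, are due to them. What is new here is to give $R$ two blocks of \emph{equal} length and to let the length of $L$ vary independently. The count becomes a single product, and one identity gives both directions, with no need to order the four parameters.

The passage from fringes to sets (Lemmas \ref{lem:fringe} and \ref{lem:percent}) is the method of \cite{MO}, in the form given to it in \cite{Zh,AMMS}. We prove it in full, for all sign patterns at once, so that the proof of Theorem \ref{thm:main} quotes no outside result.

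With a different pair of fringes, the same two lemmas give exact control of all the sets with $k$ summands. This is not needed for Theorem \ref{thm:main}.

\begin{thm}[Prescribed Sizes]\label{thm:prescribed}
Let $k\ge2$, and let $g_0\ge g_1\ge\cdots\ge g_k\ge0$ be integers. A positive percentage of sets $A\subseteq[0,n]$ satisfy
\[
|sA-dA|\ =\ kn+1-g_s-g_d\qquad\text{for all $s,d\ge0$ with $s+d=k$.}
\]
\end{thm}

\begin{cor}[Arbitrary Differences and Simultaneous Comparisons]\label{cor:prescribed}
Let $k\ge2$.
\begin{enumerate}
\item Let $s_1>s_2\ge d_2>d_1\ge0$ be integers with $s_1+d_1=s_2+d_2=k$. Let $\lambda,\mu$ be integers with $0\le\lambda\le2\mu$, where $\lambda$ is even if $s_2=d_2$. A positive percentage of sets $A\subseteq[0,n]$ have $|s_1A-d_1A|=kn+1-\mu$ and $|s_2A-d_2A|=kn+1-\lambda$.
\item Let $f_0,\dots,f_{\lfloor k/2\rfloor}$ be any integers. A positive percentage of sets $A$ have
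\[
|(k-i)A-iA|-|(k-j)A-jA|\ =\ f_i-f_j\qquad\text{for all $0\le i,j\le k/2$.}
\]
\end{enumerate}
\end{cor}

Part (1) contains \cite[Theorem 1.2]{ILMZ}. Part (2) contains \cite[Theorem 1.4]{ILMZ}, which prescribes the order of these sizes, and the theorem of \cite[\S4]{AMMS}, which prescribes one difference.

We prove the first part of Theorem \ref{thm:main} in \S\ref{sec:sets} and the second in \S\ref{sec:percent}. Theorem \ref{thm:prescribed} and its corollary are proved in \S\ref{sec:prescribed}.

\section{Generalized MSTD Sets}\label{sec:sets}

The following count is the heart of the proof.

\begin{lem}\label{lem:count}
Let $a,b,k\ge0$ and $q>k(a+b)$ be integers, and put
\begin{equation}\label{eq:LR}
L\ =\ [0,a],\qquad R\ =\ [0,b]+\{0,q\}.
\end{equation}
If $s,d\ge0$ and $s+d=k$, then $sL+dR\subseteq[0,(k+1)q-1]$ and
\begin{equation}\label{eq:count}
|sL+dR|+|dL+sR|\ =\ 2(a-b)sd+bk^2+(a+b+1)k+2.
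\end{equation}
\end{lem}

\begin{proof}
We have $sL+dR=[0,sa+db]+\{0,q,\dots,dq\}$, where $sa+db<q$. This gives the inclusion, and shows that the left side of \eqref{eq:count} equals
\[
(sa+db+1)(d+1)+(da+sb+1)(s+1).
\]
Expand, and use $s^2+d^2=k^2-2sd$.
\end{proof}

Now let $L$ and $R$ be any subsets of $[0,m-1]$ that contain $0$, and let $n\ge2m$. Borrowing a word from \cite{Zh}, we call $A\subseteq[0,n]$ \emph{affluent with fringes $(L,R;m)$} if $A\cap[0,m-1]=L$, $A^*\cap[0,m-1]=R$, and
\begin{equation}\label{eq:affluent}
[m,n]\ \subseteq\ X+Y\qquad\text{for all $X,Y\in\{A,A^*\}$.}
\end{equation}

\begin{lem}\label{lem:fringe}
If $A\subseteq[0,n]$ is affluent with fringes $(L,R;m)$ and $s+d=k\ge2$, then
\[
|sA-dA|\ =\ kn+1-2m+\big|(sL+dR)\cap[0,m-1]\big|+\big|(dL+sR)\cap[0,m-1]\big|.
\]
\end{lem}

\begin{proof}
We count the translate $B=sA+dA^*\subseteq[0,kn]$ of $sA-dA$. Since $2n-(X+Y)=X^*+Y^*$, condition \eqref{eq:affluent} shows that the sum of the first two summands of $B$ contains $[m,2n-m]$. This interval has more than $n$ elements, and each further summand contains $0$ and $n$. Hence $B$ contains all $kn+1-2m$ elements of $[m,kn-m]$.

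A sum of non-negative integers can be less than $m$ only if every term is, so $B$ agrees with $sL+dR$ on $[0,m-1]$. In the same way $kn-B=dA+sA^*$ agrees with $dL+sR$ on $[0,m-1]$, which accounts for the elements of $B$ above $kn-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $k=s_1+d_1$; the hypotheses force $k\ge2$. Put
\[
a\ =\ s_1d_1,\qquad b\ =\ s_2d_2,\qquad q\ =\ k(a+b)+1.
\]
An unordered pair of numbers is determined by its sum and product, so $a\neq b$. Take $L,R$ as in \eqref{eq:LR} and any $m\ge(k+1)q$. By Lemmas \ref{lem:count} and \ref{lem:fringe}, every affluent set with fringes $(L,R;m)$ satisfies
\begin{equation}\label{eq:square}
|s_1A-d_1A|-|s_2A-d_2A|\ =\ 2(a-b)(s_1d_1-s_2d_2)\ =\ 2(a-b)^2\ >\ 0.
\end{equation}
One such set, with $n=3m$, is
\begin{equation}\label{eq:four}
A\ =\ [0,a]\ \cup\ [m,2m]\ \cup\ [3m-q-b,3m-q]\ \cup\ [3m-b,3m].
\end{equation}
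Indeed, $A$ and $A^*$ both contain $\{0\}\cup[m,2m]$, whose sumset contains $[m,3m]$.
\end{proof}

For example, comparing $A+A$ with $A-A$ gives $a=0$, $b=1$ and $q=3$. With $m=9$, the set \eqref{eq:four} is $\{0\}\cup[9,18]\cup\{23,24,26,27\}$, which has $47$ sums and $45$ differences. The opposite comparison gives $\{0,1\}\cup[9,18]\cup\{24,27\}$, which has $43$ sums and $45$ differences.

\section{Positive Percentages}\label{sec:percent}

It remains to show that affluent sets are plentiful.

\begin{lem}\label{lem:percent}
Let $m\ge60$ and $n\ge6m$, and let $L,R\subseteq[0,m-1]$ both contain $0$. A uniformly random set $A\subseteq[0,n]$ is affluent with fringes $(L,R;m)$ with probability at least $2^{-6m-1}$.
\end{lem}

\begin{proof}
We condition on the event
\[
A\cap[0,3m-1]\ =\ L\cup[m,3m-1],\qquad A^*\cap[0,3m-1]\ =\ R\cup[m,3m-1],
\]
which has probability $2^{-6m}$. The integers of $[m,n-m]$ then belong to $A$ independently, each with probability at least $1/2$.

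Fix $X,Y\in\{A,A^*\}$. Each $y\in[m,3m-1]$ lies in $X+Y$, as $y=0+y$. Now let $y\in[3m,n]$. For each of the more than $y/3$ integers $u\in[m,y-m]$, let $E_u$ be the event that $u\in X$ and $y-u\in Y$. It asks that two integers of $[m,n-m]$, possibly equal, belong to $A$, so its probability is at least $1/4$. Each of these two integers is an injective function of $u$, so $E_u$ shares an integer with at most two of the other events. Choosing greedily, we find at least $y/9$ events of which no two share an integer. These are independent, and therefore
\begin{equation}\label{eq:miss}
\Pr(y\notin X+Y)\ \le\ (3/4)^{y/9}.
\end{equation}
There are three sumsets $X+Y$, so \eqref{eq:affluent} fails with conditional probability at most
\[
3\sum_{y\ge3m}(3/4)^{y/9}\ <\ 96\,(3/4)^{m/3}\ <\ \frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take $m=\max\{60,(k+1)q\}$ in the proof of part (1). By Lemma \ref{lem:percent}, for every $n\ge6m$ a proportion at least $2^{-6m-1}$ of the subsets of $[0,n]$ satisfy \eqref{eq:square}.
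\end{proof}

This completes the proof of Theorem \ref{thm:main}. We add two remarks on its scope.

\begin{rek}
The conditions $q>k(a+b)$ and $m\ge(k+1)q$ persist when $k$ is decreased. Taking $a=0$ and $b=1$, we get a positive percentage of sets with $|jA+jA|-|jA-jA|=2j^2$ for all $1\le j\le k/2$ at once. This recovers the generational sets of \cite{ILMZ}; the fringes of \cite[\S3]{AMMS} have the same feature.
\end{rek}

\begin{rek}\label{rek:unequal}
If $s_1+d_1\neq s_2+d_2$, then for a uniformly random $A\subseteq[0,n]$ the set with more summands is the larger with probability tending to $1$. This is clear when the numbers of summands are $0$ and $1$. Otherwise, since $|sA-dA|\le(s+d)n+1$ always, it is enough to show that $|sA-dA|\ge kn-O_k(\sqrt n)$ with probability tending to $1$ when $s+d=k\ge2$.

Put $m=\lfloor\sqrt n\rfloor$. The proof of \eqref{eq:miss} is valid without the conditioning. So, with probability tending to $1$, each $X+Y$ contains $[3m,n]$, hence by reflection $[3m,2n-3m]$, and $A$ meets both $[0,m]$ and $[n-m,n]$. Each further summand then lengthens the interval by at least $n-2m$, as required.

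Thus both parts of Theorem \ref{thm:main} hold when $s_1+d_1>s_2+d_2$, and part (2) is false when $s_1+d_1<s_2+d_2$. In the latter range, Kravitz \cite[Theorem 1.1]{Kr} showed that part (1) holds if and only if $\min(s_1,d_1)>\min(s_2,d_2)$ or $\max(s_1,d_1)>\max(s_2,d_2)$. We neither use nor reprove that result.
\end{rek}

\section{Arbitrary Differences and Simultaneous Comparison}\label{sec:prescribed}

Here we return to an idea of \cite{ILMZ}: a pattern of gaps that survives addition, and that moves towards the middle as copies of $L$ are replaced by copies of $R$. Our observation is that the gaps of a numerical semigroup survive automatically, and that they can be made to contain any pattern.

\begin{proof}[Proof of Theorem \ref{thm:prescribed}]
Put $w=g_0+3$, $t=(k+1)w$ and $g_{k+1}=0$. Form $H\subseteq[t,2t-1]$ by choosing $g_j-g_{j+1}$ elements of $[t+jw,t+(j+1)w-1]$ for each $0\le j\le k$. Then exactly $g_j$ elements of $H$ are at least $t+jw$.

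Let $S$ consist of $0$ and all integers $x\ge t$ outside $H$. It is closed under addition, because it contains every integer $x\ge2t$. Writing $S_u=S\cap[0,u]$, we have
\begin{equation}\label{eq:semigroup}
S_u+S_v\ =\ S_{u+v}\qquad\text{for $u,v\ge4t$.}
\end{equation}
Indeed, closure gives one inclusion, and the left side contains both $S_{4t}$ and $[2t,u]+[2t,v]=[4t,u+v]$.

Now let
\[
L\ =\ 4t-S_{4t},\qquad R\ =\ (4t+w)-S_{4t+w},\qquad m\ =\ (4k-1)t+1.
\]
Then $m\ge60$, and $L,R$ are subsets of $[0,m-1]$ containing $0$. If $s+d=k$, then \eqref{eq:semigroup} gives $sL+dR=N-S_N$, where $N=4kt+dw$. As $x$ runs over $[0,m-1]$, the integer $N-x$ runs over $[t+dw,N]$, and $x\notin sL+dR$ exactly when $N-x\in H$. So $sL+dR$ omits $g_d$ elements of $[0,m-1]$, and likewise $dL+sR$ omits $g_s$. Lemmas \ref{lem:fringe} and \ref{lem:percent} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prescribed}]
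For part (1), apply Theorem \ref{thm:prescribed} to the non-increasing sequence
\[
g_j\ =\
\begin{cases}
\mu&\text{if } j<d_2,\\
\lceil\lambda/2\rceil&\text{if } j=d_2,\\
\lfloor\lambda/2\rfloor&\text{if } d_2<j\le s_2,\\
0&\text{if } j>s_2.
\end{cases}
\]
It has $g_{s_1}+g_{d_1}=\mu$ and $g_{s_2}+g_{d_2}=\lambda$.

For part (2), subtract a constant from the $f_j$ so that $f_{\lfloor k/2\rfloor}=0$, and set $f_j=0$ for $k/2<j\le k$. If $C$ is a large integer, then $g_j=C(k+1-j)-f_j$ is positive and decreasing for $0\le j\le k$. For $j\le k/2$ we have $g_j+g_{k-j}=C(k+2)-f_j$. By Theorem \ref{thm:prescribed}, a positive percentage of sets satisfy $|(k-j)A-jA|=kn+1-C(k+2)+f_j$ for all such $j$.
\end{proof}

\end{document}
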